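# A short proof of the Guterman–Spiridonov theorem on permanental rank preservers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guterman and Spiridonov determined the linear bijections that map the set of $n\times n$ matrices of permanental rank at most $k$ into itself. We give a short, self-contained proof, uniform in $n$, $k$ and the field. One polarization identity replaces both the classification of maximal subspaces and the graph argument of the original proof. We also extend their theorem on permanental rank exactly $k$ to finite fields.

## 1. Introduction

Throughout, $\mathbb F$ is a field of characteristic different from $2$, $n\ge 3$, and $1\le k\le n-1$. Write $M_n$ for the space of $n\times n$ matrices over $\mathbb F$, and $E_{ij}$ for the matrix units. The *permanental rank* $\operatorname{prk}A$ is the largest size of a square submatrix of $A$ with nonzero permanent. Put

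$$\Lambda^{k}=\{A\in M_n:\operatorname{prk}A=k\},\qquad \Lambda^{\le k}=\{A\in M_n:\operatorname{prk}A\le k\}.$$

Call a map $M_n\to M_n$ *standard* if it has the form

$$A\mapsto D_1P_1AP_2D_2\qquad\text{or}\qquad A\mapsto D_1P_1A^{\mathsf T}P_2D_2,$$

where $P_1,P_2$ are permutation matrices and $D_1,D_2$ are invertible diagonal matrices. Standard maps form a group. They preserve permanental rank, since they permute the subpermanents of each size up to nonzero factors.

**Theorem 1** (Guterman–Spiridonov [6, Theorem 1.2]). *A linear bijection $T:M_n\to M_n$ satisfies $T(\Lambda^{\le k})\subseteq\Lambda^{\le k}$ if and only if it is standard.*

### Previous work

Marcus and May [8] determined the linear maps that preserve the permanent. Botta [2] gave a more direct proof, and de Seguins Pazzis [9] removed the restriction on the size of the field.

The only proof of Theorem 1 for general $k$ that I know of is the original one in [6]. It has two main parts.

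1. It invokes the theorem of Guterman, Meshulam and Spiridonov [4] that every $kn$-dimensional subspace of $\Lambda^{\le k}$ is supported on $k$ rows or on $k$ columns. That theorem is proved with the Combinatorial Nullstellensatz, Kőnig's theorem and an analysis of the equality case.
2. It studies the automorphisms of a weighted graph on these $2\binom nk$ subspaces. The case $(n,k)=(4,2)$ needs a separate argument.

The paper [6] also treats bijections with $T(\Lambda^k)\subseteq\Lambda^k$ when $\mathbb F$ is infinite, using Zariski density. More recently, Guterman, Kuzma and Ovchinnikov [3] treated additive maps in the case $k=1$.

### What is new

Section 2 proves Theorem 1 with neither of the two parts above, and without quoting any result on permanents or matrix spaces. The new step is Step 1, which passes directly from subpermanents of size $k+1$ to those of size $2$, over any field of characteristic different from $2$.

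Section 3, which is not needed for Theorem 1, adds one short lemma to obtain a stronger statement.

**Theorem 2.** *Every linear bijection $T:M_n\to M_n$ with $T(\Lambda^{k})\subseteq\Lambda^{\le k}$ is standard.*

Thus the assumption that $\mathbb F$ is infinite can be dropped from [6, Theorem 1.4]. To my knowledge this is new for $k\ge2$.

### Sources of ideas

Passing between subpermanents of different sizes is in the spirit of Marcus and May [8]. Identity (2) below is classical polarization. It underlies the multilinear case of Alon's Nullstellensatz [1], which [4] uses to bound dimensions. Step 2 reproves known facts about matrices whose $2\times2$ subpermanents vanish [5, 7], and its cubic relation goes back at least to Laubenbacher and Swanson [7]. The test matrix in Step 3 is essentially that of [6].

## 2. Proof of Theorem 1

Only the "only if" direction needs proof. Let $T$ be a linear bijection with $T(\Lambda^{\le k})\subseteq\Lambda^{\le k}$, and put $m=k+1\le n$.

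Let $R_i$ be the space of matrices supported on row $i$, and $C_j$ the space of matrices supported on column $j$. Call these $2n$ spaces *lines*. Each has dimension $n$.

### Step 1. If $A$ lies in a line, all $2\times2$ subpermanents of $B=T(A)$ vanish.

Choose any distinct rows $i_1,\dots,i_m$ and any distinct columns $j_1,\dots,j_m$. Let $p(X)$ be the permanent of the corresponding submatrix of $X$, so that $p$ vanishes on $\Lambda^{\le k}$. The coefficient of $t_1\cdots t_m$ in $p(t_1X_1+\dots+t_mX_m)$ is the multilinear form

$$P(X_1,\dots,X_m)=\sum_{\alpha,\beta\in S_m}\ \prod_{s=1}^m (X_s)_{i_{\alpha(s)},\,j_{\beta(s)}}.\tag{1}$$

Writing $|t|$ for the number of ones in $t\in\{0,1\}^m$, we also have

$$P(X_1,\dots,X_m)=\sum_{t\in\{0,1\}^m}(-1)^{m-|t|}\,p(t_1X_1+\dots+t_mX_m).\tag{2}$$

Indeed, every monomial of degree at most $m$ other than $t_1\cdots t_m$ omits some variable, and so cancels in the alternating sum.

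Let $U_3,\dots,U_m$ be any $k-1$ matrix units, with repetitions allowed. A linear combination of $A,U_3,\dots,U_m$ has at most $k$ nonzero rows or at most $k$ nonzero columns. It therefore lies in $\Lambda^{\le k}$, and so does its image under $T$. By (2),

$$P\bigl(B,B,T(U_3),\dots,T(U_m)\bigr)=0.\tag{3}$$

The images of the matrix units span $M_n$. By multilinearity, $P(B,B,X_3,\dots,X_m)=0$ for *all* $X_3,\dots,X_m\in M_n$.

Take $X_s=E_{i_sj_s}$ for $s\ge3$. In (1), only the four terms in which $\alpha$ and $\beta$ fix $3,\dots,m$ survive, and we get

$$2\,(b_{i_1j_1}b_{i_2j_2}+b_{i_1j_2}b_{i_2j_1})=0.$$

Since $2\neq0$ and the rows and columns were arbitrary, Step 1 follows.

### Step 2. The image $V$ of a line under $T$ is a line.

Choose coordinates $z_1,\dots,z_n$ on $V$. The $(i,j)$ entry of a matrix in $V$ is then a linear form $x_{ij}\in\mathbb F[z_1,\dots,z_n]$. A quadratic form that vanishes on $\mathbb F^n$ is the zero polynomial, as one sees by evaluating it at the basis vectors and their pairwise sums. So Step 1 gives the polynomial identities

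$$x_{ij}\,x_{i'j'}=-x_{ij'}\,x_{i'j}\qquad(i\ne i',\ j\ne j').\tag{4}$$

Suppose that two nonzero forms $x_{ij}$ share neither a row nor a column. After renumbering, $x_{11}x_{22}\ne0$. For $j\ge3$, three applications of (4) give

$$x_{11}x_{22}x_{1j}=-x_{12}x_{21}x_{1j}=x_{12}x_{11}x_{2j}=-x_{11}x_{22}x_{1j}.$$

Hence $x_{1j}=0$, and then $x_{11}x_{ij}=-x_{1j}x_{i1}=0$ for $i\ge2$. So every column after the second vanishes. By symmetry, so does every row after the second.

Unique factorization, applied to $x_{12}x_{21}=-x_{11}x_{22}\neq0$, shows that $x_{12}$ and $x_{21}$ are scalar multiples of $x_{11}$ and $x_{22}$ in some order. A matrix in $V$ is thus determined by two of its entries. This contradicts $\dim V=n\ge3$.

So any two nonzero forms share a row or a column. They then all lie in one row or one column: if two of them share a row, say, no position outside that row shares a column with both. Thus $V$ is contained in a line, and equals it by dimension.

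### Step 3. $T$ is standard.

By Step 2, $T$ permutes the lines. Two distinct lines have zero intersection exactly when both are rows or both are columns. So $T$ either preserves the families $\{R_i\}$ and $\{C_j\}$ or swaps them.

Composing $T$ with a standard map affects neither the hypothesis nor the conclusion. We may therefore assume that $T(R_i)=R_i$ and $T(C_j)=C_j$ for all $i,j$. Since $R_i\cap C_j=\mathbb F E_{ij}$, this gives

$$T(E_{ij})=c_{ij}E_{ij},\qquad c_{ij}\ne0.$$

By rescaling the rows and then the columns, we may also assume that $c_{i1}=c_{1j}=1$ for all $i,j$.

Fix $i,j\ge2$ and let

$$H=E_{11}+E_{1j}+E_{i1}-E_{ij}+N,$$

where $N$ is a sum of $k-1$ matrix units in distinct rows outside $\{1,i\}$ and distinct columns outside $\{1,j\}$. Such an $N$ exists because $k-1\le n-2$.

The matrix $H$ is supported on an $m\times m$ submatrix whose permanent is $1-1=0$, so $H\in\Lambda^{\le k}$. The same subpermanent of $T(H)$ must therefore vanish. It equals $1-c_{ij}$ times a nonzero scalar, so $c_{ij}=1$. Hence the normalized map is the identity, and the original map is standard. ∎

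The second form of the theorem, [6, Theorem 1.3], follows as it does there.

**Corollary 3.** *A linear map $T:M_n\to M_n$ satisfies $T(\Lambda^{\le k})=\Lambda^{\le k}$ if and only if it is standard.*

*Proof.* If $T(\Lambda^{\le k})=\Lambda^{\le k}$, the image of $T$ contains every matrix unit. So $T$ is bijective and Theorem 1 applies. Conversely, standard maps are bijections that preserve permanental rank. ∎

## 3. Permanental rank exactly $k$

Identity (2) sums $p$ over the vertices of a cube. To prove Theorem 2, we translate the cube so that all its vertices are images of matrices of permanental rank exactly $k$.

**Lemma 4.** *Let $0\le a\le b$ and $0\le r\le b$. Let $Y_1,\dots,Y_r$ be $a\times b$ matrix units, with repetitions allowed. There is an $a\times b$ matrix $Z$ such that*

$$\operatorname{prk}(Z+t_1Y_1+\dots+t_rY_r)=a\qquad\text{for all }t\in\{0,1\}^r.$$

*Proof.* We use induction on $a$. The case $a=0$ is trivial, the empty permanent being $1$.

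Let $a\ge1$, and count the units $Y_s$ with multiplicity. Since $r\le b$, some column $j$ contains at most one of them. If it contains one, let $i$ be the row of that unit. Otherwise let $i$ be the row of $Y_1$, or any row if $r=0$.

Delete row $i$ and column $j$. At most $b-1$ units remain, and induction gives an $(a-1)\times(b-1)$ matrix $Z'$ for them. Extend $Z'$ to $Z$ by putting $1$ at $(i,j)$ and $0$ elsewhere in row $i$ and column $j$.

Let $M=Z+\sum_s t_sY_s$ with $t\in\{0,1\}^r$. By the choice of $Z'$, the matrix $M$ has an $(a-1)\times(a-1)$ submatrix with nonzero permanent that avoids row $i$ and column $j$. Column $j$ of $M$ has the entry $1$ or $2$ in row $i$ and zeros elsewhere. Adjoining row $i$ and column $j$ to the submatrix therefore multiplies its permanent by $1$ or $2$. Hence $\operatorname{prk}M=a$. ∎

*Proof of Theorem 2.* The hypothesis $T(\Lambda^k)\subseteq\Lambda^{\le k}$ is again unaffected by composition with standard maps. Section 2 used the inclusion $T(\Lambda^{\le k})\subseteq\Lambda^{\le k}$ only twice: for the matrix $H$, and to obtain (3).

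The matrix $H$ lies in $\Lambda^k$, since deleting row $i$ and column $j$ from its $m\times m$ submatrix leaves a permutation matrix. So only (3) needs a new proof.

Expand both copies of $A$ in matrix units. By multilinearity, it suffices to show that

$$P\bigl(T(Y_1),\dots,T(Y_m)\bigr)=0$$

whenever the matrix units $Y_1,\dots,Y_m$ lie in a common set of $k$ rows or of $k$ columns.

Apply Lemma 4 to those rows, or its transpose to those columns, with $a=k$, $b=n$ and $r=m\le n$. Padding with zeros gives $Z\in M_n$ such that $Z+\sum_s t_sY_s\in\Lambda^k$ for all $t\in\{0,1\}^m$.

Identity (2) remains true when a fixed matrix is added to the argument of $p$, because this changes only terms of degree less than $m$ in $t$. Therefore

$$P\bigl(T(Y_1),\dots,T(Y_m)\bigr)=\sum_{t\in\{0,1\}^m}(-1)^{m-|t|}\,p\Bigl(T\Bigl(Z+\sum_s t_sY_s\Bigr)\Bigr)=0,$$

since $p$ vanishes on $T(\Lambda^k)$. This proves (3), and the rest of Section 2 applies unchanged. ∎
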